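\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[De Giorgi's inequality for thresholding]{A short proof of De Giorgi's inequality for the thresholding scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laux and Otto showed that limits of the two-phase thresholding scheme satisfy De Giorgi's sharp dissipation inequality for mean curvature flow, provided the energies converge. We give a short, self-contained proof of their theorem. It rests on one functional, the Gaussian average of the $L^1$-distance between one configuration and the translates of another. The bound on the velocity comes from the lower semicontinuity of the total variation in time-space, and the bound on the curvature from one change of variables. Neither the variational interpolation nor the metric slope is needed.
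\end{abstract}

\maketitle

\section{Introduction and context}

The aim of this note is to give an elementary proof of the main theorem of Laux and Otto \cite{LO3}, with the same hypotheses and the same conclusion. That theorem identifies limits of the thresholding scheme as solutions of mean curvature flow (MCF) in the sense of a single inequality: the loss of interfacial area dominates the sum of a term quadratic in the normal velocity $V$ and a term quadratic in the mean curvature $H$. This way of encoding a gradient flow goes back to De Giorgi, see \cite{AGS}. Since it turns on the exact constants in front of the two terms, both have to be estimated without loss.

\smallskip

Thresholding was proposed by Merriman, Bence and Osher \cite{MBO}, and its convergence in the viscosity sense is classical \cite{Evans}. Esedo\u{g}lu and Otto \cite{EO} found that each step minimizes the sum of an approximate area $E_h$ and a squared distance to the previous step. On this basis, Laux and Otto proved convergence to distributional solutions \cite{LO1}, to Brakke solutions \cite{LO2}, and to solutions in De Giorgi's sense \cite{LO3}. These results assume that the time-integrated energies converge, as Luckhaus and Sturzenhecker \cite{LS} did for the scheme of Almgren, Taylor and Wang \cite{ATW}. We keep this assumption.

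\smallskip

The proof in \cite{LO3} has three main parts. First, De Giorgi's variational interpolation produces a discrete inequality involving the metric slope of $E_h$. Second, the slope is bounded from below by computing the first variations of the energy and of the distance, and passing to the limit in each. Third, and this is the longest part, the distance term is bounded from below by splitting the increments of the configuration into positive and negative parts, estimating their interactions locally, and optimizing pointwise over a trial normal and a trial speed. The extensions by Laux and Lelmi \cite{LL} and by Kr\"amer \cite{Kr} likewise go through lower bounds for the distance term and the metric slope.

\smallskip

We work instead with the functional $P_h(f,g)$ in (\ref{P}) below, which compares a configuration $f$ with the translates of a configuration $g$. It is used in three ways.
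\begin{itemize}
\item A thresholding step minimizes $P_h$ in its first argument. This gives an exact energy identity with two dissipation terms.
\item Evaluated on the discrete solution at two times a distance $\alpha\sqrt h$ apart, $P_h$ is an average of $L^1$-norms of difference quotients in the time-space directions $(\alpha,z)$. In the limit it therefore dominates the averaged total variation of $\alpha\partial_t\chi+z\cdot\nabla\chi$. The sharp bound on $V$ is the second-order term of this inequality as $\alpha\downarrow0$.
\item Deforming the first argument by $x\mapsto x+h\xi(x)$ amounts to shifting the Gaussian. One Taylor expansion of the kernel gives the sharp bound on $H$.
\end{itemize}
The second item is the main simplification and, to our knowledge, is new. It replaces the whole third part of \cite{LO3} by a few lines that involve no localization.

\smallskip

Several ingredients are due to others. The minimizing property is that of \cite{EO}. Our way of writing it expresses that thresholding takes a weighted median, a connection developed variationally by Esedo\u{g}lu, Guo and Li \cite{EGL}; the identity (\ref{polar}) also has the algebraic form of the energy distance in statistics \cite{SR}. From \cite{LO3} we take the time scale $\alpha\sqrt h$ with the telescoping estimate on it, the extension to negative times, Lemma \ref{Le3}~ii) with the idea of its proof, and the final duality argument for $H$. Replacing the metric slope by the gap between an energy and its Moreau--Yosida approximation, our $r_h$, is the approach of Flei{\ss}ner \cite{Fl} to abstract minimizing movements. Koch, Melcher and S\"uli \cite{KMS} avoid the variational interpolation through an exact energy identity for a thresholding scheme for half-harmonic maps. De Gennaro and Stuvard \cite{DS} use the transported previous step as a competitor in their unconditional analysis of the scheme of \cite{ATW}. No result of these papers is used below; we rely only on textbook facts about measures and $BV$ functions.

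\section{Main result and structure of proof}

Let $\T=\R^d/\mathbb Z^d$, and regard functions on $\T$ as periodic functions on $\R^d$. A \emph{configuration} is a measurable function $f\colon\T\to\{0,1\}$. We fix $T<\infty$, and for $0<h\le1$ we set
\[
\eps:=\sqrt h,\qquad G_h(z):=(2\pi h)^{-d/2}e^{-|z|^2/(2h)},\qquad G:=G_1 .
\]
Starting from a configuration $\chi^0$, the scheme and its interpolation in time are
\begin{gather*}
\chi^n:=\mathbf 1_{\{G_h*\chi^{n-1}>1/2\}}\quad(n\ge1),\\
\chi_h(t):=\chi^n\ \text{ for }nh\le t<(n+1)h,\qquad\chi_h(t):=\chi^0\ \text{ for }t\le0 .
\end{gather*}
The approximate area and its normalizing constant are
\[
E_h(f):=\frac1\eps\int_{\T}(1-f)\,G_h*f\,dx,\qquad c_0:=\frac1{\sqrt{2\pi}} .
\]
When the spatial gradient of $\chi=\chi(t,x)$ is a bounded measure on time-space, we denote its total variation by $\mu$ (this is $|\nabla\chi|dt$ in \cite{LO3}) and write $\nabla\chi=\nu\mu$ with $|\nu|=1$ $\mu$-almost everywhere.

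\begin{theorem}[Laux and Otto \cite{LO3}]\label{Th}
Let $\nabla\chi^0$ be a bounded measure, and suppose that along a sequence $h\downarrow0$
\begin{equation}\label{weak}
\chi_h\rightharpoonup\chi\quad\text{weakly in }L^1((0,T)\times\T).
\end{equation}
Then $\chi\in\{0,1\}$ almost everywhere, and $\nabla\chi$ is a bounded measure, equi-integrable in $t$. Suppose moreover that
\begin{equation}\label{conv}
\limsup_{h\downarrow0}\int_0^TE_h(\chi_h(t))\,dt\le c_0\,\mu((0,T)\times\T).
\end{equation}
Then there are $H,V\in L^2(\mu)$ such that, with all time-space integrals taken over $(0,T)\times\T$,
\begin{gather}
\int(\nabla\cdot\xi-\nu\cdot\nabla\xi\,\nu)\,d\mu=-\int H\,\nu\cdot\xi\,d\mu,\label{H}\\
\int_{\T}\zeta(0,\cdot)\chi^0\,dx+\int\partial_t\zeta\,\chi\,dxdt+\int\zeta V\,d\mu=0\label{V}
\end{gather}
for all $\xi\in C_c^\infty((0,T)\times\T)^d$ and $\zeta\in C_c^\infty([0,T)\times\T)$, and
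\begin{equation}\label{DG}
\limsup_{\tau\downarrow0}\frac1\tau\,\mu((T-\tau,T)\times\T)+\int\Big(V^2+\big(\tfrac H2\big)^2\Big)d\mu\le\int_{\T}|\nabla\chi^0| .
\end{equation}
\end{theorem}

For a smooth evolution, the area changes at the rate $\int VH$, so that (\ref{DG}) is equivalent to $V=-\frac H2$.

\medskip

From now on we assume that $\nabla\chi^0$ is a bounded measure and that (\ref{weak}) holds; assumption (\ref{conv}) is mentioned where it is needed. We extend $\chi$ by $\chi^0$ to $t\le0$, extend $\mu$ and $\nu$ accordingly, and put
\[
Q_S:=(-1,S)\times\T,\qquad Q:=Q_T,\qquad e_0:=c_0\int_{\T}|\nabla\chi^0| .
\]
Integrals in $z$ are over $\R^d$, and constants $C$ never depend on $h$.

For configurations $f,g$ we define
\begin{equation}\label{P}
P_h(f,g):=\frac1\eps\int G(z)\int_{\T}|f(x)-g(x-\eps z)|\,dxdz,
\end{equation}
together with
\[
\|w\|_h^2:=\frac1\eps\int_{\T}|G_{h/2}*w|^2dx,\qquad
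r_h(f):=\sup_g\big(P_h(f,f)-P_h(g,f)\big)\ge0,
\]
where $g$ runs through all configurations. The two dissipation terms are
\[
D_h(S):=\sum_{0<nh\le S}\|\chi^n-\chi^{n-1}\|_h^2,\qquad
R_h(S):=\sum_{0<nh\le S}r_h(\chi^{n-1}).
\]
The first lemma contains everything we use about the scheme.

\begin{lemma}\label{Le1}
For all configurations $f,g$,
\begin{equation}\label{polar}
P_h(f,g)=E_h(f)+E_h(g)+\|f-g\|_h^2 .
\end{equation}
For all $S\ge0$,
\begin{equation}\label{energy}
E_h(\chi_h(S))+D_h(S)+R_h(S)=E_h(\chi^0)\le e_0;
\end{equation}
in particular $t\mapsto E_h(\chi_h(t))$ is non-increasing. For all $S,\alpha\ge0$,
\begin{multline}\label{shift}
\int_{-1}^SP_h\big(\chi_h(t),\chi_h(t-\alpha\eps)\big)\,dt\\
\le2\int_{-1}^SE_h(\chi_h(t))\,dt+\alpha^2D_h(S)+2\alpha\eps e_0 .
\end{multline}
\end{lemma}

The second lemma settles compactness.

\begin{lemma}\label{Le2}
For every configuration $f$ and every $z\in\R^d$,
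\begin{equation}\label{transl}
\frac1\eps\int_{\T}|f(x)-f(x-\eps z)|\,dx\le C(d)\,(1+|z|)\,E_h(f).
\end{equation}
Moreover, $\chi\in BV(Q)$ and $\chi\in\{0,1\}$ almost everywhere.
\end{lemma}

The third lemma passes to the limit in the difference quotients
\[
q_h^\alpha(z,t,x):=\frac1\eps\,\big|\chi_h(t,x)-\chi_h(t-\alpha\eps,x-\eps z)\big|,\qquad\alpha\ge0 .
\]
Assumption (\ref{conv}) enters the proof of the theorem only through its part ii).

\begin{lemma}\label{Le3}
i) Let $J\subset(-1,T)$ be an open interval and let $b\ge0$ be continuous on $\R^d\times Q$. Then
\begin{multline}\label{lsc}
\liminf_{h\downarrow0}\int G(z)\int_{J\times\T}b\,q_h^\alpha\,dxdt\,dz\\
\ge\int G(z)\int_{J\times\T}b\;d|\alpha\partial_t\chi+z\cdot\nabla\chi|\,dz .
\end{multline}
In particular,
\begin{equation}\label{area}
c_0\,\mu(J\times\T)\le\liminf_{h\downarrow0}\int_JE_h(\chi_h(t))\,dt\le e_0|J| .
\end{equation}
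ii) Assume (\ref{conv}). Then for $0<S\le T$,
\begin{equation}\label{convS}
\lim_{h\downarrow0}\int_{-1}^SE_h(\chi_h(t))\,dt=c_0\,\mu(Q_S),
\end{equation}
and for every continuous $b$ on $\R^d\times Q$ with $|b|\le C(1+|z|^2)$,
\begin{equation}\label{pair}
\lim_{h\downarrow0}\int G(z)\int_Qb\,q_h^0\,dxdt\,dz=\int G(z)\int_Qb\,|z\cdot\nu|\,d\mu\,dz .
\end{equation}
\end{lemma}

Each of the two dissipation terms in (\ref{energy}) accounts for one of the squares in (\ref{DG}).

\begin{proposition}\label{Pr1}
Assume (\ref{conv}). Then $\partial_t\chi=V\mu$ in $Q$ for some $V\in L^2(\mu)$, and for $0<S\le T$
\[
c_0\int_{Q_S}V^2\,d\mu\le\liminf_{h\downarrow0}D_h(S).
\]
\end{proposition}

\begin{proposition}\label{Pr2}
Assume (\ref{conv}). Then (\ref{H}) holds for some $H\in L^2(\mu)$, and for $0<S\le T$
\[
c_0\int_{(0,S)\times\T}\big(\tfrac H2\big)^2d\mu\le\liminf_{h\downarrow0}R_h(S).
\]
\end{proposition}

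\section{Proofs}

For a unit vector $\nu$ we have
\begin{equation}\label{moments}
\int G(z)|z\cdot\nu|\,dz=2c_0,\qquad
\int G(z)|z\cdot\nu|\,z\otimes z\,dz=2c_0(\id+\nu\otimes\nu).
\end{equation}
Indeed, we may take $\nu=e_1$, and the first and third absolute moments of the one-dimensional standard Gaussian are $2c_0$ and $4c_0$.

\medskip

{\sc Proof of Theorem \ref{Th}}.\nopagebreak

The first assertion follows from Lemma \ref{Le2} and (\ref{area}). Now assume (\ref{conv}), and take $V$ and $H$ from the two propositions. Let $0<\tau<T$ and $S:=T-\tau$. By (\ref{energy}) and the monotonicity of the energy,
\[
\frac1\tau\int_S^TE_h(\chi_h(t))\,dt+D_h(S)+R_h(S)\le e_0 .
\]
We let $h\downarrow0$, apply (\ref{area}), Proposition \ref{Pr1} and Proposition \ref{Pr2} to the three terms, and divide by $c_0$:
\[
\frac1\tau\,\mu((S,T)\times\T)+\int_{(0,S)\times\T}\Big(V^2+\big(\tfrac H2\big)^2\Big)d\mu\le\int_{\T}|\nabla\chi^0| .
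\]
As $\tau\downarrow0$, this gives (\ref{DG}) by monotone convergence.

To obtain (\ref{V}), extend $\zeta$ to a function in $C_c^\infty(Q)$ and use it to test $\partial_t\chi=V\mu$. For $t<0$ we have $\chi=\chi^0$ and hence $V=0$, and $\mu(\{0\}\times\T)=0$ by (\ref{area}). So the times $t\le0$ contribute exactly $\int_{\T}\zeta(0,\cdot)\chi^0dx$. \qed

\bigskip

{\sc Proof of Lemma \ref{Le1}}.\nopagebreak

{\sc Step 1}. Proof of (\ref{polar}). Since $|a-a'|=a+a'-2aa'$ for $a,a'\in\{0,1\}$, we have
\[
\eps P_h(f,g)=\int_{\T}(f+g-2f\,G_h*g)\,dx .
\]
On the other hand, $\eps E_h(f)=\int_{\T}(f-f\,G_h*f)\,dx$, and the semigroup property gives $\eps\|w\|_h^2=\int_{\T}w\,G_h*w\,dx$. Expanding the last expression for $w=f-g$ yields (\ref{polar}). In particular, $P_h(f,f)=2E_h(f)$.

\medskip

{\sc Step 2}. Proof of (\ref{energy}). For fixed $x$, the integral $\int G(z)|a-\chi^{n-1}(x-\eps z)|\,dz$ equals $G_h*\chi^{n-1}(x)$ if $a=0$, and $1-G_h*\chi^{n-1}(x)$ if $a=1$. So it is minimized by $a=\chi^n(x)$, and $\chi^n$ minimizes $P_h(\cdot,\chi^{n-1})$. With (\ref{polar}) we get
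\begin{align*}
r_h(\chi^{n-1})&=2E_h(\chi^{n-1})-P_h(\chi^n,\chi^{n-1})\\
&=E_h(\chi^{n-1})-E_h(\chi^n)-\|\chi^n-\chi^{n-1}\|_h^2 .
\end{align*}
Summing over $n$ gives the identity in (\ref{energy}). The bound $P_h(\chi^0,\chi^0)\le2e_0$ follows from $\int_{\T}|\chi^0-\chi^0(\cdot-\eps z)|\,dx\le\eps\int_{\T}|z\cdot\nabla\chi^0|$ and (\ref{moments}).

\medskip

{\sc Step 3}. Proof of (\ref{shift}). Let $\tau:=\alpha\eps$. The difference $\chi_h(t)-\chi_h(t-\tau)$ is the sum of the increments $\chi^n-\chi^{n-1}$ over those $n\ge1$ with $t-\tau<nh\le t$. There are at most $\frac\tau h+1$ of them, and each $n$ occurs only for $t\in[nh,nh+\tau)$. The triangle and Cauchy--Schwarz inequalities thus give
\[
\int_{-1}^S\|\chi_h(t)-\chi_h(t-\tau)\|_h^2\,dt\le\Big(\frac\tau h+1\Big)\tau D_h(S)\le\alpha^2D_h(S)+\tau e_0 .
\]
Since $0\le E_h(\chi_h)\le e_0$, we also have
\[
\int_{-1}^SE_h(\chi_h(t-\tau))\,dt\le\int_{-1}^SE_h(\chi_h(t))\,dt+\tau e_0 .
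\]
Inserting both estimates into the time integral of (\ref{polar}) proves (\ref{shift}). \qed

\bigskip

{\sc Proof of Lemma \ref{Le2}}.\nopagebreak

{\sc Step 1}. Shifts in space. Denote the left-hand side of (\ref{transl}) by $m(z)$. Then $m(z)\le m(y)+m(z-y)$ for all $y,z$. For $|z|\le1$ we average over $|y|\le1$ and find
\[
m(z)\le C\int_{|y|\le2}m(y)\,dy\le C\int G(y)\,m(y)\,dy=2C\,E_h(f).
\]
Cutting a general $z$ into at most $1+|z|$ pieces of length at most one gives (\ref{transl}).

\medskip

{\sc Step 2}. Shifts in time. For $\tau\ge0$ let
\[
\omega(\tau):=\int_{-\infty}^T\int_{\T}|\chi_h(t)-\chi_h(t-\tau)|\,dxdt;
\]
the integrand vanishes for $t<0$. Passing through $g(x-\eps z)$ in the triangle inequality, we see that
\[
\int_{\T}|f-g|\,dx\le\eps\big(P_h(f,g)+2E_h(g)\big).
\]
By (\ref{energy}) and (\ref{shift}), this implies $\omega(\tau)\le C\eps$ for $\tau\le\eps$. As $\omega$ is subadditive, $\omega(\tau)\le C(\tau+\eps)$ for all $\tau\ge0$.

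\medskip

{\sc Step 3}. Conclusion. Steps 1 and 2 and (\ref{energy}) show that
\[
\int_Q|\chi_h(t,x)-\chi_h(t-\tau,x-y)|\,dxdt\le C(\tau+|y|+\eps)
\]
for all $\tau\ge0$ and $y\in\R^d$. Since $\eps\to0$ along our sequence and $0\le\chi_h\le1$, the Kolmogorov--Riesz criterion applies, and the convergence (\ref{weak}) is strong. Hence $\chi\in\{0,1\}$ almost everywhere. Furthermore, $\chi$ satisfies the last estimate with $\eps=0$, which implies $\chi\in BV(Q)$. \qed

\bigskip

{\sc Proof of Lemma \ref{Le3}}.\nopagebreak

{\sc Step 1}. Proof of i). Fix $z$. Moving the shift onto the test function, we see from (\ref{weak}) that
\[
\frac1\eps\big(\chi_h(t,x)-\chi_h(t-\alpha\eps,x-\eps z)\big)\to\alpha\partial_t\chi+z\cdot\nabla\chi
\]
as distributions on $Q$. We test with $\psi\in C_c^\infty(J\times\T)$ satisfying $|\psi|\le b(z,\cdot)$ and take the supremum over $\psi$. This gives (\ref{lsc}) for fixed $z$, and Fatou's lemma allows us to integrate against $G(z)\,dz$.

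For $\alpha=0$ and $b=1$, the two integrals in (\ref{lsc}) are $2\int_JE_h(\chi_h)\,dt$ and, by (\ref{moments}), $2c_0\mu(J\times\T)$. Together with (\ref{energy}) this is (\ref{area}).

\medskip

{\sc Step 2}. Proof of ii). Since $E_h(\chi^0)\le e_0=c_0\mu((-1,0)\times\T)$, assumption (\ref{conv}) also holds with $(-1,T)$ in place of $(0,T)$. The opposite inequality (\ref{area}) holds on each of $(-1,S)$ and $(S,T)$, and $\mu$ does not charge $\{S\}\times\T$. This forces (\ref{convS}).

For $S=T$, (\ref{convS}) is the case $b=1$ of (\ref{pair}). The case of bounded $b$ follows by applying (\ref{lsc}) with $\alpha=0$ to the two functions $\sup|b|\pm b$. Finally, (\ref{transl}) gives $\int_Qq_h^0\,dxdt\le C(1+|z|)$. For $b$ of quadratic growth, the region $\{|z|>M\}$ therefore contributes at most $C\int_{|z|>M}(1+|z|)^3G\,dz$ to either side of (\ref{pair}), uniformly in $h$. A cut-off in $z$ reduces this case to the bounded one. \qed

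\bigskip

{\sc Proof of Proposition \ref{Pr1}}.\nopagebreak

Fix $\alpha>0$. The left-hand side of (\ref{shift}) equals $\int G\int_{Q_S}q_h^\alpha\,dxdt\,dz$. We let $h\downarrow0$ in (\ref{shift}), using (\ref{lsc}) with $b=1$ on the left and (\ref{convS}) on the right:
\begin{equation}\label{key}
\int G(z)\,|\alpha\partial_t\chi+z\cdot\nabla\chi|(Q_S)\,dz\le2c_0\,\mu(Q_S)+\alpha^2\liminf_{h\downarrow0}D_h(S).
\end{equation}
Let $\partial_t\chi=V\mu+\lambda$ be the Lebesgue decomposition on $Q$, with $V\in L^1(\mu)$ and $\lambda$ singular with respect to $\mu$. Then
\[
|\alpha\partial_t\chi+z\cdot\nabla\chi|=|\alpha V+z\cdot\nu|\,\mu+\alpha|\lambda| .
\]
By the rotational symmetry of $G$ and (\ref{moments}), inequality (\ref{key}) becomes
\[
\frac1\alpha|\lambda|(Q_S)+\int_{Q_S}\frac{\beta(\alpha V)}{\alpha^2}\,d\mu\le\liminf_{h\downarrow0}D_h(S)\le e_0,
\]
where
\[
\beta(a):=\int G(z)\big(|a+z_1|-|z_1|\big)\,dz .
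\]
The function $\beta$ is even, with $\beta(0)=0$ and $\beta''(a)=2c_0e^{-a^2/2}$. Hence $\beta\ge0$, and $\beta(\alpha V)/\alpha^2\to c_0V^2$ pointwise as $\alpha\downarrow0$. In this limit the first term forces $|\lambda|(Q_S)=0$, and Fatou's lemma turns the second into the asserted bound. The choice $S=T$ shows that $\lambda=0$ and $V\in L^2(\mu)$. \qed

\bigskip

{\sc Proof of Proposition \ref{Pr2}}.\nopagebreak

{\sc Step 1}. The competitor. Let $f$ be a configuration and $\xi$ a smooth vector field on $\T$ with $h\sup|\nabla\xi|<1$. We claim that
\begin{equation}\label{comp}
\frac1h\,r_h(f)\ge-\int G(z)\int_{\T}b_\xi\,\frac{|f(x)-f(x-\eps z)|}\eps\,dxdz-C\eps E_h(f),
\end{equation}
where $C$ depends only on $d$ and a bound for $\|\xi\|_{C^4}$, and
\[
b_\xi:=\nabla\cdot\xi-\tfrac12\,z\cdot\nabla\xi\,z+\tfrac12\big((z\cdot\xi)^2-|\xi|^2\big).
\]
The map $x\mapsto x+h\xi(x)$ is a diffeomorphism of $\T$, so that $g(x+h\xi(x)):=f(x)$ defines a configuration $g$. In $P_h(g,f)$ we substitute $(x+h\xi(x),\,z+\eps\xi(x))$ for $(x,z)$. This leaves $x-\eps z$ unchanged, and therefore
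\begin{gather*}
P_h(g,f)=\iint K(x,z)\,\frac{|f(x)-f(x-\eps z)|}\eps\,dxdz,\\
K(x,z):=G(z+\eps\xi(x))\,\det\big(\id+\eps^2\nabla\xi(x)\big).
\end{gather*}
The measure $|f(x)-f(x-\eps z)|\,dxdz$ is invariant under $(x,z)\mapsto(x-\eps z,-z)$. So we may replace $K(x,z)$ by its average with
\[
K(x-\eps z,-z)=G\big(z-\eps\xi(x-\eps z)\big)\det\big(\id+\eps^2\nabla\xi(x-\eps z)\big).
\]
We expand both kernels in $\eps$, using $\nabla G=-zG$ and $\nabla^2G=(z\otimes z-\id)G$. With $a:=\nabla\cdot\xi+\frac12((z\cdot\xi)^2-|\xi|^2)$, and with $\xi$ and its derivatives evaluated at $x$,
\begin{align*}
K(x,z)&=G(z)\big(1-\eps\,z\cdot\xi+\eps^2a\big)+O\big(\eps^3e^{-|z|^2/4}\big),\\
K(x-\eps z,-z)&=G(z)\big(1+\eps\,z\cdot\xi+\eps^2(a-z\cdot\nabla\xi\,z)\big)+O\big(\eps^3e^{-|z|^2/4}\big).
\end{align*}
The remainders have this form because, for $0\le\eps\le1$, the third $\eps$-derivatives of both kernels are bounded by a polynomial in $|z|$ times $\sup_{|y|\le\sup|\xi|}G(z+y)$. The average of the two kernels is thus
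\[
G(z)\,(1+h\,b_\xi)+O\big(\eps^3e^{-|z|^2/4}\big).
\]
The leading term reproduces $P_h(f,f)$, and by (\ref{transl}) the remainder contributes at most $C\eps^3E_h(f)$. Since $r_h(f)\ge P_h(f,f)-P_h(g,f)$, we obtain (\ref{comp}).

\medskip

{\sc Step 2}. Passage to the limit. Let $\xi\in C_c^\infty((0,S)\times\T)^d$ and $N:=\lfloor S/h\rfloor$, so that
\[
R_h(S)=\frac1h\int_0^{Nh}r_h(\chi_h(t))\,dt .
\]
For small $h$, the field $\xi$ is supported in $(0,Nh)\times\T$. We apply (\ref{comp}) to $\chi_h(t)$ and $\xi(t,\cdot)$, integrate over $t\in(0,Nh)$, and use (\ref{pair}):
\[
\liminf_{h\downarrow0}R_h(S)\ge-\int G(z)\int_Qb_\xi\,|z\cdot\nu|\,d\mu\,dz .
\]
By (\ref{moments}),
\begin{align*}
\int G(z)\,b_\xi\,|z\cdot\nu|\,dz
&=2c_0\Big(\nabla\cdot\xi-\tfrac12(\nabla\cdot\xi+\nu\cdot\nabla\xi\,\nu)+\tfrac12(\xi\cdot\nu)^2\Big)\\
&=c_0\big(\nabla\cdot\xi-\nu\cdot\nabla\xi\,\nu+(\xi\cdot\nu)^2\big).
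\end{align*}
Writing $L(\xi)$ for the left-hand side of (\ref{H}), we have shown that
\begin{equation}\label{dual}
c_0\Big(-L(\xi)-\int(\xi\cdot\nu)^2d\mu\Big)\le\liminf_{h\downarrow0}R_h(S)\le e_0 .
\end{equation}

\medskip

{\sc Step 3}. Conclusion. Take $S=T$, replace $\xi$ by $s\xi$ in (\ref{dual}), and optimize over $s\in\R$. This gives
\[
L(\xi)^2\le\frac{4e_0}{c_0}\int(\xi\cdot\nu)^2d\mu .
\]
Thus $L(\xi)$ is a bounded linear functional of $\xi\cdot\nu\in L^2(\mu)$, and the Riesz representation theorem provides $H\in L^2(\mu)$ satisfying (\ref{H}). For any $S$, the left-hand side of (\ref{dual}) now reads $c_0\int\big(H\,\xi\cdot\nu-(\xi\cdot\nu)^2\big)d\mu$. Letting $\xi\in C_c^\infty((0,S)\times\T)^d$ converge to $\frac H2\nu$ in $L^2((0,S)\times\T,\mu)$ gives the asserted bound. \qed

\end{document}
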